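\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Few inference functions by pigeonhole]{A pigeonhole proof of the Few Inference Functions Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inference function of a graphical model sends each observation to its most
likely explanation. Elizalde and Woods proved that a model with $d$ parameters
and complexity $M$ has $O(M^{d(d-1)})$ inference functions. We prove this theorem
with one application of the pigeonhole principle, using no polytopes, hyperplane
arrangements or determinants. The argument shows that every inference function,
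including those involving ties, comes from integer log-parameters of absolute
value at most $(4M)^{d-1}$. We also give a short, self-contained proof of the
matching lower bound.
\end{abstract}

\maketitle

\section{Introduction}

A graphical model describes how data that we can observe depend on data that we
cannot. Once its parameters are given values, every observation has a most likely
assignment of the hidden variables, its \emph{explanation}. The resulting map from
observations to explanations is an \emph{inference function}. In gene finding, for
instance, this map reads a DNA sequence and marks the positions that it takes to
lie inside genes. Other parameter values may produce other markings, and one would
like to know how many different maps can occur.

The number of conceivable maps is doubly exponential in the length of the
observations. Elizalde and Woods showed that the number which occur is only
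polynomial in the \emph{complexity} of the model, a quantity that is typically
linear in that length.

\begin{theorem}[The Few Inference Functions Theorem \cite{EW}]\label{th:fif}
For fixed $d\ge1$, a directed or undirected graphical model with $d$ parameters
and complexity $M$ has $O(M^{d(d-1)})$ inference functions.
\end{theorem}

The proof in \cite{EW} passes through Newton polytopes, their normal fans and their
Minkowski sum, and then quotes a bound of Gritzmann and Sturmfels \cite{GS} on the
number of vertices of the sum. One can shorten it by working directly with the
$O(M^d)$ hyperplanes on which two explanations can tie. The work then lies in the
classical bound on the number of faces of a hyperplane arrangement \cite{Buck},
usually proved by induction on the dimension and the number of hyperplanes. Both
routes read $M^{d(d-1)}$ as $(M^d)^{d-1}$, which counts choices of $d-1$
hyperplanes. We read it as $(M^{d-1})^d$, which counts the lattice points of a cube.

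\begin{theorem}\label{th:small}
In a graphical model with $d$ parameters and complexity $M\ge1$, every inference
function is given by parameters whose logarithms are integers of absolute value at
most $(4M)^{d-1}$. Hence there are at most $\bigl(2(4M)^{d-1}+1\bigr)^d$ inference
functions.
\end{theorem}

This contains Theorem~\ref{th:fif}. The idea of the proof is that a longer integer
vector can be scaled down and rounded without changing any comparison between two
explanations. Ties, which are set aside in the proof in \cite{EW}, are preserved
by the same rounding.

Replacing real weights by small integers is an old idea. It goes back at least to
Muroga, Toda and Takasu \cite{MTT} in threshold logic, and it has been studied
recently in integer programming \cite{EHK,Lev,JKW} and in additive number theory
\cite{Zha}. In particular, the existence of equivalent integer weights of size
$O(M^{d-1})$ is known; see \cite[Section~3]{JKW}. The proofs of this fact that we
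know use the vertices or generators of a polyhedron, together with estimates such
as Cramer's rule.

Our method is closer to two other sources. Frank and Tardos \cite{FT} preserve
signs by rounding with simultaneous Diophantine approximation. They combine
several approximations, and obtain in polynomial time weights of size
$O(M^{d(d+2)})$, which is too large for Theorem~\ref{th:fif}. Shrinking a minimal
set of integers by Dirichlet's pigeonhole argument is a device from the theory of
Freiman isomorphisms \cite{KL,Nat}, where equalities are preserved but order need
not be. Our contribution is a form of this descent that preserves order and reaches
the exponent $d-1$ in a few lines, together with the observation that
Theorem~\ref{th:fif} needs nothing else. No result from these papers is used below.

Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:upper}
contains the whole proof of Theorems~\ref{th:fif} and~\ref{th:small}.
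Section~\ref{sec:lower}, which is independent of that proof, gives a new argument
for the result of \cite{EW} that the order $M^{d(d-1)}$ is attained. We close with
some remarks, including the application to sequence alignment.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphical models}

The vertices of a graphical model are discrete random variables, of which $n$ are
observed and $q$ are hidden. An observation is a word $\tau\in(\Sigma')^n$, and an
assignment of the hidden variables is a word $h\in\Sigma^q$, where $\Sigma'$ and
$\Sigma$ are finite alphabets. Up to a normalizing factor independent of $h$ and
$\tau$, the probability of $(h,\tau)$ is a product $f_{h,\tau}$ of local weights.
A directed model has one weight for each vertex, depending on the states of that
vertex and its parents. An undirected model has one for each maximal clique,
depending on the states in the clique.

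\begin{definition}
The model has \emph{$d$ parameters} $\theta_1,\dots,\theta_d$ if each nonzero local
weight is a monomial $\theta^\gamma=\theta_1^{\gamma_1}\cdots\theta_d^{\gamma_d}$
with $\gamma\in\Z_{\ge0}^d$. Its \emph{complexity} $M$ is the largest degree of any
of the polynomials $f_\tau=\sum_h f_{h,\tau}$.
\end{definition}

Thus, in both kinds of model, each nonzero $f_{h,\tau}$ has the form
\begin{equation}\label{eq:monomial}
f_{h,\tau}=\theta^{\gamma(h,\tau)},\qquad
\gamma(h,\tau)\in\Z^d,\qquad \norm{\gamma(h,\tau)}_1\le M.
\end{equation}
The upper bound uses no other property of the model.

\begin{example}
A homogeneous hidden Markov model (HMM) of length $n$, with uniform initial
distribution, has
\[
f_{h,\tau}=\prod_{j=1}^{n-1}T(h_j,h_{j+1})\prod_{j=1}^{n}S(h_j,\tau_j),
\]
where $T$ gives the transition weights and $S$ the emission weights.
\end{example}

As in \cite{EW}, the parameters are arbitrary positive numbers, and weights are not
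required to add up to $1$. Imposing such requirements can only decrease the number
of inference functions.

\subsection{Inference functions}

Write $v=(\log\theta_1,\dots,\log\theta_d)\in\R^d$. The \emph{inference function}
$\Phi_v$ sends $\tau$ to the word $h$ that maximizes $f_{h,\tau}$. If there are
several, a rule fixed in advance selects one from the set of maximizers. All our
arguments also apply if $\Phi_v(\tau)$ is defined to be the whole set.

For two nonzero weights, \eqref{eq:monomial} gives
\begin{equation}\label{eq:compare}
\log f_{h,\tau}-\log f_{h',\tau}=\ip{a}{v},
\qquad\text{where } a=\gamma(h,\tau)-\gamma(h',\tau),
\end{equation}
and $a$ is an integer vector with $\norm{a}_1\le2M$.

\section{The upper bound on the number of inference functions}\label{sec:upper}

Let $A=\{a\in\Z^d:\norm{a}_1\le2M\}$. Call $v,v'\in\R^d$ \emph{equivalent} if
$\ip{a}{v}$ and $\ip{a}{v'}$ have the same sign ($+$, $-$ or $0$) for every
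$a\in A$. By \eqref{eq:compare}, equivalent vectors give the same set of maximizers
for every observation, and hence the same inference function.

\begin{proof}[Proof of Theorems~\ref{th:fif} and~\ref{th:small}]
The equivalence class of $v$ is defined by finitely many homogeneous linear
equations and strict inequalities with integer coefficients. The solution space of
the equations has a rational basis, so it contains rational points arbitrarily
close to $v$. The class therefore contains a rational vector and, after clearing
denominators, an integer vector. Choose an integer vector $w$ in the class with
$H=\norm{w}_\infty$ as small as possible, and suppose that $H>(4M)^{d-1}$.

Cut $[0,1)^d$ into half-open cubes of side $1/(4M)$, and reduce the $H$ vectors
$\frac jH w$, $0\le j<H$, modulo $1$. In a coordinate where $w_i=\pm H$ they all
become $0$, so they occupy at most $(4M)^{d-1}$ cubes. Hence two of them share a
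cube. Subtracting these two, we find an integer $r$ with $0<r<H$ and a vector
$u\in\Z^d$ such that
\begin{equation}\label{eq:round}
\Bigl\lVert u-\frac rH\,w\Bigr\rVert_\infty<\frac1{4M}.
\end{equation}
The pair $(H-r,\,w-u)$ satisfies the same conditions, so we may assume that
$r\ge H/2$.

For every $a\in A$, \eqref{eq:round} gives
\[
\Bigl\lvert\ip{a}{u}-\frac rH\ip{a}{w}\Bigr\rvert<\frac12 .
\]
If $\ip{a}{w}=0$, then the integer $\ip{a}{u}$ is $0$ as well. Otherwise
$\ip{a}{w}$ is a nonzero integer, so $\frac rH\ip{a}{w}$ has absolute value at
least $\frac12$, and $\ip{a}{u}$ has the same sign. Thus $u$ is equivalent to $w$.
But $\norm{u}_\infty<r+1\le H$ by \eqref{eq:round}, contradicting the choice of $w$.

So $\Phi_v=\Phi_w$ for an integer vector $w$ with $\norm{w}_\infty\le(4M)^{d-1}$.
There are $\bigl(2(4M)^{d-1}+1\bigr)^d=O(M^{d(d-1)})$ such vectors.
\end{proof}

\section{The matching lower bound}\label{sec:lower}

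Elizalde and Woods complement Theorem~\ref{th:fif} with the following result.

\begin{theorem}[\cite{EW}]\label{th:lower}
For each $d\ge1$ there is a constant $c>0$ with the following property. For every
$n\ge1$, some HMM of length $n$ and complexity $n$, with $d$ parameters, $4d+4$
hidden states and $2$ observed states, has at least $c\,n^{d(d-1)}$ inference
functions.
\end{theorem}

Their argument counts the rays of a hyperplane arrangement, using a separate
theorem on the probability that random lattice vectors extend to a basis, and then
passes from rays to chambers. B\'ar\'any, Bureaux and Lund
\cite[Theorem~5.6]{BBL} count the cells of a closely related arrangement, also
starting from its rays. We compare volumes instead. On half of a cube of
log-parameters, the inference function determines the point to within $O(n^{-d})$,
and so there must be many inference functions.

\subsection{Proof of Theorem~\ref{th:lower}}

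We need two lemmas, which are proved in Section~\ref{sec:lemmas}. The first
supplies the model, a variant of the one in \cite{EW}.

\begin{lemma}\label{lem:hmm}
For every $n\ge1$ there is an HMM of length $n$ and complexity $n$, with $d$
parameters, $4d+4$ hidden states and $2$ observed states, such that
$\Phi_v\ne\Phi_{v'}$ whenever $\ip{a}{v}<0<\ip{a}{v'}$ for some $a\in\Z^d$ with
$\norm{a}_1\le n-2d-2$.
\end{lemma}

For the second, let $d\ge2$, put $m=d-1$, and let $k\ge8d$ be an integer. Call
$t,t'\in[0,1]^m$ \emph{alike} if $\lfloor\ip{b}{t}\rfloor=\lfloor\ip{b}{t'}\rfloor$
for all $b\in\Z^m$ with $\norm{b}_1\le2dk$.

\begin{lemma}\label{lem:volume}
There is a set $G\subseteq[0,1]^m$ of volume at least $\frac12$ such that
$\norm{t-t'}_\infty<8d/k^d$ whenever $t,t'\in G$ are alike.
\end{lemma}

Every model has at least one inference function, so in proving the theorem we may
assume that $d\ge2$ and $n\ge64d^2$. Take the model of Lemma~\ref{lem:hmm}, and put
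$k=\lfloor n/(8d)\rfloor$. Delete from $G$ the null set of points $t$ for which
$\ip{b}{t}\in\Z$ for some nonzero $b\in\Z^m$. To each remaining $t$ assign the
inference function $\Phi_{(t,1)}$.

Suppose that $t,t'\in G$ are not alike. After exchanging them if necessary, we have
$\ip{b}{t}<z<\ip{b}{t'}$ for some $z\in\Z$ and some $b\in\Z^m$ with
$\norm{b}_1\le2dk$. Then $|z|\le\norm{b}_1$, so $a=(b,-z)$ satisfies
\[
\norm{a}_1\le4dk\le n/2\le n-2d-2 .
\]
Lemma~\ref{lem:hmm} gives $\Phi_{(t,1)}\ne\Phi_{(t',1)}$.

Points of $G$ with the same inference function are therefore alike, and by
Lemma~\ref{lem:volume} they lie in one cube of side $16d/k^d$. Comparing volumes,
the number of inference functions is at least
\[
\frac12\Bigl(\frac{k^d}{16d}\Bigr)^{d-1}.
\]
Since $k\ge n/(16d)$, this proves the theorem. \qed

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:hmm}]
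The hidden states form two chains, $s_1,\dots,s_{2d+2}$ and
$s'_1,\dots,s'_{2d+2}$. Staying in place, or moving to the next state of the same
chain, has weight $1$. All other transitions have weight $0$. States of odd index
can emit only the letter $\mathtt{A}$, and states of even index only the letter
$\mathtt{B}$. For $1\le i\le d$, this emission has weight $\theta_i$ at $s_{2i-1}$
and at $s'_{2i}$. At every other state it has weight $1$. Each position contributes
degree at most $1$, and staying at $s_1$ while emitting $\mathtt{A}^n$ has weight
$\theta_1^n$, so the complexity is $n$.

Given $a$ with $\norm{a}_1+2d+2\le n$, we can choose positive integers
$x_1,y_1,\dots,x_{d+1},y_{d+1}$ with sum $n$ and with $x_i-y_i=a_i$ for $i\le d$.
Consider the observation
\[
\tau=\mathtt{A}^{x_1}\mathtt{B}^{y_1}\cdots\mathtt{A}^{x_{d+1}}\mathtt{B}^{y_{d+1}}.
\]
A hidden word of nonzero weight stays in one chain and advances exactly when the
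letter changes. There are $2d+1$ changes, so it must begin at the first state of
its chain. Hence there are just two such words, with weights
$\prod_{i\le d}\theta_i^{x_i}$ and $\prod_{i\le d}\theta_i^{y_i}$. Their ratio is
$\theta^a$, so $\Phi_{v'}(\tau)$ is the first word and $\Phi_v(\tau)$ is the second.
\end{proof}

The next proof uses the standard combination of pairwise independence and
Chebyshev's inequality, as in two-point sampling \cite{CG}. We write $\{x\}$ for
the fractional part of $x$, and $e_i$ for the $i$th unit vector.

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Put $\delta=4d/k^m\le\frac12$. Let $G$ consist of those $t\in[0,1]^m$ such that,
for every $i\le m$ and every $\varepsilon=\pm1$, some $b\in\Z^m$ satisfies
\begin{equation}\label{eq:good}
\norm{b-\varepsilon dk\,e_i}_\infty\le k
\qquad\text{and}\qquad \{\ip{b}{t}\}<2\delta .
\end{equation}
Any such $b$ has $\norm{b}_1\le(d+m)k\le2dk$.

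Let $t,t'\in G$ be alike, and put $u=t-t'$. Choose $i$ and $\varepsilon$ with
$\varepsilon u_i=\norm{u}_\infty$, and take $b$ as in \eqref{eq:good}. Since
$\ip{b}{t'}\ge\lfloor\ip{b}{t}\rfloor$, we have
\[
k\norm{u}_\infty=(dk-mk)\norm{u}_\infty\le\ip{b}{u}\le\{\ip{b}{t}\}<2\delta .
\]
Thus $\norm{u}_\infty<8d/k^d$.

To estimate the volume of $G$, choose $t\in[0,1]^m$ and $s\in[0,1]$ uniformly and
independently, and set $U_p=\{\ip{p}{t}+s\}$ for $p\in\Z^m$. For each fixed $t$,
the variable $U_p$ is uniform on $[0,1)$, so it is independent of $t$. For
$p'\ne p$, the difference $U_{p'}-U_p\equiv\ip{p'-p}{t}$ is uniform modulo $1$,
because $p'-p$ is a nonzero integer vector. Hence the $U_p$ are uniform and
pairwise independent.

Let $B\subset\Z^m$ have $k^m$ elements, and let $I\subseteq[0,1)$ be an interval of
length $\delta$. The number of $p\in B$ with $U_p\in I$ has mean $4d$ and variance
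at most $4d$. By Chebyshev's inequality, it is zero with probability at most
$1/(4d)$. Apply this to $B_0=\{1,\dots,k\}^m$ with $I=[0,\delta)$, and to the $2m$
translates $B_0+\varepsilon dk\,e_i$ with $I=[\delta,2\delta)$. As $2m+1<2d$, all
these counts are nonzero with probability at least $\frac12$. In that event, for
each $i$ and $\varepsilon$ there are $p\in B_0$ and $p'\in B_0+\varepsilon dk\,e_i$
with $0<U_{p'}-U_p<2\delta$. Then $b=p'-p$ satisfies \eqref{eq:good}, and so
$t\in G$.
\end{proof}

\section{Final remarks}

Theorem~\ref{th:lower} shows that the exponent $d-1$ in Theorem~\ref{th:small}
cannot be lowered. We have not tried to optimize the dependence on $d$, and our
leading constant is larger than the one found in \cite{EW} for parameters in
general position. Parameters equal to zero can be allowed at the cost of a factor
$2^d$: fix the set of parameters that vanish, discard the monomials containing
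them, and argue as before.

Since Section~\ref{sec:upper} uses only \eqref{eq:monomial}, it applies directly to
scoring schemes. In the two-parameter model for sequence alignment considered in
\cite{EW}, take two sequences of total length $n$. An alignment with $z$ matches,
$x$ mismatches and $y$ spaces has $2z+2x+y=n$, so its score is
\[
z-\alpha x-\beta y=\tfrac n2-(\alpha+1)x-(\beta+\tfrac12)y,
\qquad\text{where } x+y\le n .
\]
Every inference function of this model therefore arises with $\alpha+1$ and
$\beta+\frac12$ integers of absolute value at most $4n$, and there are at most
$(8n+1)^2$ of them.

\begin{thebibliography}{99}

\bibitem{BBL} I. B\'ar\'any, J. Bureaux and B. Lund, Convex cones, integral
zonotopes, limit shape, arXiv:1610.06400.

\bibitem{Buck} R. C. Buck, Partition of space, \emph{Amer. Math. Monthly} 50
(1943), 541--544.

\bibitem{CG} B. Chor and O. Goldreich, On the power of two-point based sampling,
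\emph{J. Complexity} 5 (1989), 96--106.

\bibitem{EHK} F. Eisenbrand, C. Hunkenschr\"oder, K.-M. Klein, M. Kouteck\'y,
A. Levin and S. Onn, An algorithmic theory of integer programming,
arXiv:1904.01361.

\bibitem{EW} S. Elizalde and K. Woods, Bounds on the number of inference functions
of a graphical model, \emph{Statist. Sinica} 17 (2007), 1395--1415;
arXiv:math/0610233.

\bibitem{FT} A. Frank and \'E. Tardos, An application of simultaneous Diophantine
approximation in combinatorial optimization, \emph{Combinatorica} 7 (1987), 49--65.

\bibitem{GS} P. Gritzmann and B. Sturmfels, Minkowski addition of polytopes:
computational complexity and applications to Gr\"obner bases, \emph{SIAM J.
Discrete Math.} 6 (1993), 246--269.

\bibitem{JKW} K. Jansen, K. Kahler and C. Wambsganz, Equivalent instances for
scheduling and packing problems, arXiv:2512.10635.

\bibitem{KL} S. V. Konyagin and V. F. Lev, Combinatorics and linear algebra of
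Freiman's isomorphism, \emph{Mathematika} 47 (2000), 39--51.

\bibitem{Lev} A. Levin, Better and simpler reducibility bounds over the integers,
arXiv:2501.17638.

\bibitem{MTT} S. Muroga, I. Toda and S. Takasu, Theory of majority decision
elements, \emph{J. Franklin Inst.} 271 (1961), 376--418.

\bibitem{Nat} M. B. Nathanson, Compression and complexity for sumset sizes in
additive number theory, preprint, 2025.

\bibitem{Zha} E. Zhang, Sharp order-preserving integer models for short additive
equalities, arXiv:2609.08915.

\end{thebibliography}

\end{document}
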